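\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Ol}{\Omega_\ell}
\newcommand{\On}{\Omega_{n\ell}}
\newcommand{\LE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{A short proof of well-posedness for local/nonlocal energy-based couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and direct proof of the existence and uniqueness theorems of Acosta, Bersetche and Rossi for energies that couple a local and a nonlocal region through source or flux terms. The same three steps cover diffusion and the coupling of linearized elasticity with peridynamics. We subtract the rigid motion selected by the local region, carry the resulting $L^2$ bound along chains of balls, and use the Dirichlet condition only at the end. No rigidity result for the nonlocal energy is needed, and the compactness hypothesis on the kernel is removed.
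\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the four well-posedness theorems of Acosta, Bersetche and Rossi \cite{ABR}. They concern two ways of coupling a local and a nonlocal equation, each in a scalar and in a vectorial version.

Integral operators are used to model long-range diffusion \cite{AMRT} and, in peridynamics, solids that may develop cracks \cite{Sil}. When such effects are confined to a region $\On$ of a body $\Omega$, one would like to keep a differential equation in the remaining region $\Ol$. Many ways of doing so are surveyed in \cite{SUR}. In \cite{ABR} (see also \cite{GQR} for evolution problems) the coupling comes from a single energy, in which $\On$ interacts either with the volume $\Ol$ or with a piece $\Gamma$ of its boundary. The difficulty is to show that this energy is coercive.

In \cite{ABR} coercivity is obtained by contradiction, once for each model. In the vectorial case the authors show that fields with zero nonlocal energy are rigid motions, match the two rigid motions that arise as limits in $\Ol$ and $\On$, and then upgrade weak to strong convergence, layer by layer, through estimates on cones. Direct arguments are known for the scalar Neumann problem: \cite{ABR2} obtains an explicit constant from a tree of small sets, and \cite[Lemma 2.5]{ABCR} iterates over layers. These are the closest earlier proofs that we know. For purely nonlocal elasticity, Poincar\'e and Korn inequalities can be found in \cite{MD} and, for radial kernels on Lipschitz domains, in the recent work \cite{Sco}. We use none of these results.

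Our starting point is that the local region already provides the only rigid motion that matters. The classical Korn inequality gives a rigid motion $R$ such that the energy bounds $U-R$ in $\Ol$. Subtracting $R$ does not change the nonlocal terms, and one elementary inequality passes the bound from a set to any nearby set with which it interacts. After finitely many steps the bound covers $\Omega$ and reaches a set where $U=0$. There it becomes a bound for $R$, which ends the proof. The tools that we quote are the classical Poincar\'e, Korn and trace inequalities in $\Ol$.

The individual ingredients are not new. Chaining the scalar inequality of Lemma \ref{lem:step} is the standard route to nonlocal Poincar\'e inequalities \cite{AMRT,AP,ABR2,ABCR}, and the layers of \cite{ABR} play a similar role. Lemma \ref{lem:stepV} rests on the positivity of the matrix $\int (x-y)\otimes(x-y)\dd y$, the shape tensor of peridynamics \cite{SEWXA}; a positivity of this kind is also used in \cite{MD}. Our contribution is the order of the argument, which makes the vectorial case almost as short as the scalar one and treats both couplings at once.

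Section \ref{sec:main} contains the hypotheses and the statements. The scalar case is proved in Section \ref{sec:scalar} and the vectorial case in Section \ref{sec:vector}. Two extensions are described in Section \ref{sec:ext}.

\section{Main Results}\label{sec:main}

Let $\Ol,\On\subset\RR^N$ be disjoint, nonempty, bounded open sets, let
$\Omega=(\overline{\Ol}\cup\overline{\On})^\circ$, and let $J:\RR^N\to[0,\infty)$ be measurable. We write $S$ for the $(N-1)$-dimensional Hausdorff measure and $\eta$ for the outer normal of $\Ol$. The second model also involves a smooth hypersurface $\Gamma\subset\partial\Ol\cap\Omega$ and a measurable kernel $G:\On\times\Gamma\to[0,\infty)$. The smoothness of $\Gamma$ is used only to know that every ball centered on $\Gamma$ meets it in a set of positive surface measure.

We fix $\delta,c_0>0$ and keep the labels of \cite{ABR} for the hypotheses.
\begin{itemize}
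\item[$(J1)$] $J(z)\ge c_0$ whenever $|z|\le2\delta$.
\item[$(1)$] $\Ol$ is a connected Lipschitz domain.
\item[$(2)$] $\On$ is $\delta$-connected: it is not the union of two nonempty open sets at distance at least $\delta$.
\item[$(P1)$] $\dist(\Ol,\On)<\delta$.
\item[$(G1)$] $G(x,y)\ge c_0$ whenever $|x-y|\le2\delta$.
\item[$(P2)$] $\dist(\Gamma,\On)<\delta$.
\end{itemize}
By $(2)$, any two points of $\On$ are joined by a finite chain in $\On$ with steps shorter than $\delta$. Indeed, the points that can be reached from a given one and those that cannot form two open sets at distance at least $\delta$.

When writing the equations we take $J$ even and $|\Omega\setminus(\Ol\cup\On)|=0$, as is done in \cite{ABR}. Neither convention is needed for the existence and uniqueness of minimizers.

\subsection{Scalar problems}
We work in the Hilbert space
\[
H=\big\{u\in L^2(\RR^N):\ u|_{\Ol}\in H^1(\Ol),\ \ u=0\text{ in }\RR^N\setminus\Omega,\ \ u=0\text{ on }\partial\Omega\cap\partial\Ol\big\},
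\]
with $\|u\|_H^2=\|u\|_{L^2(\Omega)}^2+\|\nabla u\|^2_{L^2(\Ol)}$. Values on $\partial\Ol$ are always traces from $\Ol$. Given $f\in L^2(\Omega)$, the energies of the first model (source coupling) and of the second model (flux coupling) are
\begin{align*}
E_i(u)&=\frac12\int_{\Ol}|\nabla u|^2+\frac12\int_{\On}\int_{\RR^N}J(x-y)(u(x)-u(y))^2\dd y\dd x-\int_\Omega fu,\\
E_{ii}(u)&=\frac12\int_{\Ol}|\nabla u|^2+\frac12\int_{\On}\int_{\RR^N\setminus\Ol}J(x-y)(u(x)-u(y))^2\dd y\dd x\\
&\qquad+\frac12\int_{\On}\int_\Gamma G(x,y)(u(x)-u(y))^2\dd S(y)\dd x-\int_\Omega fu .
\end{align*}
Each has the form $Q(u)-\int_\Omega fu$ with $Q$ quadratic. We put no upper bound on the kernels, so $Q$ may take the value $+\infty$. Let $V=\{u\in H:Q(u)<\infty\}$, and let $a$ be the symmetric bilinear form on $V$ with $a(u,u)=2Q(u)$. A \emph{weak solution} of the systems below is a function $u\in V$ such that
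\begin{equation}\label{eq:weak}
a(u,\varphi)=\int_\Omega f\varphi\qquad\text{for all }\varphi\in V.
\end{equation}
In \cite{ABR} the energies are taken to be finite on $H$, that is, $V=H$. The Dirichlet conditions are built into $H$ and we do not repeat them.

\begin{theorem}\label{thm:scalar}
Assume $(J1)$, $(1)$ and $(2)$, and let $f\in L^2(\Omega)$.

{\rm(a)} If $(P1)$ holds, then $E_i$ has exactly one minimizer in $H$. It is the only weak solution of
\begin{equation}\label{eq:first}
\begin{cases}
\displaystyle-\Delta u+\int_{\On}J(x-y)(u(x)-u(y))\dd y=f&\text{in }\Ol,\\[8pt]
\partial_\eta u=0&\text{on }\partial\Ol\cap\Omega,\\[4pt]
\displaystyle2\int_{\On}J(x-y)(u(x)-u(y))\dd y+\int_{\RR^N\setminus\On}J(x-y)(u(x)-u(y))\dd y=f&\text{in }\On.
\end{cases}
\end{equation}

{\rm(b)} If $(G1)$ and $(P2)$ hold, then $E_{ii}$ has exactly one minimizer in $H$. It is the only weak solution of
\begin{equation}\label{eq:second}
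\begin{cases}
-\Delta u=f&\text{in }\Ol,\\[4pt]
\displaystyle\partial_\eta u=\chi_\Gamma(x)\int_{\On}G(y,x)(u(y)-u(x))\dd y&\text{on }\partial\Ol\cap\Omega,\\[8pt]
\displaystyle2\int_{\On}J(x-y)(u(x)-u(y))\dd y+\int_{\RR^N\setminus\Omega}J(x-y)u(x)\dd y\\[8pt]
\displaystyle\qquad\qquad+\int_\Gamma G(x,y)(u(x)-u(y))\dd S(y)=f&\text{in }\On.
\end{cases}
\end{equation}
\end{theorem}

\subsection{Vectorial problems}
Now the unknown is a displacement $U\in H^N$. For Lam\'e coefficients $\mu,\lambda>0$ we set
\[
\LE(U)=\frac{\nabla U+\nabla U^T}2,\qquad \sigma(U)=2\mu\LE(U)+\lambda(\diver U)\,\mathrm{Id},\qquad \Xi(U)=\int_{\Ol}\mu|\LE(U)|^2+\frac\lambda2(\diver U)^2,
\]
and we abbreviate
\[
DU(x,y)=(x-y)\cdot(U(x)-U(y)).
\]
Given $F\in L^2(\Omega)^N$, the two energies are
\begin{align*}
E_I(U)&=\Xi(U)+\frac12\int_{\On}\int_{\RR^N}J(x-y)\,|DU|^2\dd y\dd x-\int_\Omega F\cdot U,\\
E_{II}(U)&=\Xi(U)+\frac12\int_{\On}\int_{\RR^N\setminus\Ol}J(x-y)\,|DU|^2\dd y\dd x
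+\frac12\int_{\On}\int_\Gamma G(x,y)\,|DU|^2\dd S(y)\dd x-\int_\Omega F\cdot U .
\end{align*}
The objects $Q$, $V$, $a$ and the notion of weak solution are defined as before. The associated systems are \eqref{eq:first} and \eqref{eq:second} for $U$ and $F$, after the substitutions
\begin{equation}\label{eq:subst}
\begin{aligned}
\Delta u&\to\Div\sigma(U),&\qquad J(z)&\to J(z)\,z\otimes z,\\
\partial_\eta u&\to\sigma(U)\eta,&\qquad G(x,y)&\to G(x,y)\,(x-y)\otimes(x-y).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:vector}
Assume $(J1)$, $(1)$ and $(2)$, and let $F\in L^2(\Omega)^N$.

{\rm(a)} If $(P1)$ holds, then $E_I$ has exactly one minimizer in $H^N$. It is the only weak solution of the vectorial form of \eqref{eq:first}.

{\rm(b)} If $(G1)$ and $(P2)$ hold, then $E_{II}$ has exactly one minimizer in $H^N$. It is the only weak solution of the vectorial form of \eqref{eq:second}.
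\end{theorem}

\begin{remark}
These are the four theorems of \cite[Section 2]{ABR}, without the hypothesis $(J2)$ that convolution with $J$ be compact in $L^2(\On)$. In the arXiv version of that paper, the trace condition in $H$ appears in the equations and in the proofs but is not displayed in every definition of the space. That version also has the opposite sign in front of $\Div\sigma$, in the traction on $\Gamma$, and in the $G$ term of the scalar nonlocal equation. The signs above are those produced by the energies.
\end{remark}

\section{The scalar case}\label{sec:scalar}

To treat both models together, let
\[
(\Sigma,\nu,K(x,y))=
\begin{cases}
(\Ol,\ \text{Lebesgue measure},\ J(x-y))&\text{in the first model},\\
(\Gamma,\ S,\ G(x,y))&\text{in the second model}.
\end{cases}
\]
In either case $\dist(\Sigma,\On)<\delta$, we have $K(x,y)\ge c_0$ for $|x-y|\le2\delta$, and
\begin{equation}\label{eq:Q}
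\begin{split}
2Q(u)=\int_{\Ol}|\nabla u|^2&+\int_{\On}\int_{\RR^N\setminus\Ol}J(x-y)(u(x)-u(y))^2\dd y\dd x\\
&+\int_{\On}\int_\Sigma K(x,y)(u(x)-u(y))^2\dd\nu(y)\dd x.
\end{split}
\end{equation}

The first lemma passes an $L^2$ bound from a set $Y$ to a set $X$.

\begin{lemma}\label{lem:step}
Let $X\subset\RR^N$ be bounded and measurable, and let $\rho$ be a finite measure on $Y\subset\RR^N$. For every measurable $w$,
\[
\rho(Y)\int_Xw^2\dd x\le2\int_X\int_Y(w(x)-w(y))^2\dd\rho(y)\dd x+2|X|\int_Yw^2\dd\rho .
\]
\end{lemma}

\begin{proof}
Integrate $w(x)^2\le2(w(x)-w(y))^2+2w(y)^2$ over $X\times Y$.
\end{proof}

From now on $A\lesssim B$ means $A\le CB$ with $C$ independent of the function under consideration, and $B_p$ is the open ball of center $p$ and radius $\delta/2$.

\begin{lemma}\label{lem:coer}
We have $\|u\|_H^2\lesssim Q(u)$ for $u\in H$.
\end{lemma}

\begin{proof}
Let $k$ be the mean of $u$ in $\Ol$ and put $w=u-k$ in all of $\RR^N$. Then $w(x)-w(y)=u(x)-u(y)$, and the Poincar\'e and trace inequalities give
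\begin{equation}\label{eq:start}
\|w\|^2_{H^1(\Ol)}+\|w\|^2_{L^2(\partial\Ol)}\lesssim Q(u).
\end{equation}
Call a set $T$, chosen independently of $u$, \emph{controlled} if $\int_Tw^2\lesssim Q(u)$. Here subsets of $\partial\Ol$ carry the measure $S$ and all other sets carry Lebesgue measure. By \eqref{eq:start}, the sets $\Ol$, $\partial\Ol$ and $\Sigma$ are controlled.

\smallskip
\emph{Step 1. Entering the nonlocal region.} Choose $p_0\in\On$ and $y_0\in\Sigma$ with $|p_0-y_0|<\delta$, and let $X_0=\On\cap B_{p_0}$ and $Y_0=\Sigma\cap B_{y_0}$. The set $Y_0$ is controlled and $\nu(Y_0)>0$. Points of $X_0$ and $Y_0$ are less than $2\delta$ apart, so $K\ge c_0$ on $X_0\times Y_0$. By Lemma \ref{lem:step} and the last term of \eqref{eq:Q}, $X_0$ is controlled.

\smallskip
\emph{Step 2. Crossing it.} Let $p,q\in\On$ with $|p-q|<\delta$, and suppose that $\On\cap B_q$ contains a nonempty open controlled set $Y$. Put $X=B_p\setminus\Ol$. Then $Y\times X\subset\On\times(\RR^N\setminus\Ol)$, and points of $X$ and $Y$ are less than $2\delta$ apart. By $(J1)$, Lemma \ref{lem:step} and the middle term of \eqref{eq:Q}, $X$ is controlled. So is its nonempty open subset $\On\cap B_p$, and the argument can be repeated from $p$. Starting at $q=p_0$ and following chains, we find that
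\begin{equation}\label{eq:balls}
B_p\setminus\Ol\ \text{ is controlled for every }p\in\On .
\end{equation}
Finitely many of these balls cover the compact set $\overline{\On}\supset\Omega\setminus\overline{\Ol}$. Since $|\partial\Ol|=0$, it follows that $\Omega$ is controlled.

\smallskip
\emph{Step 3. Reaching the Dirichlet datum.} We claim that there is a controlled set $Z$ of positive measure on which every element of $H$ vanishes.

Suppose that some $B_p$ with $p\in\On$ meets $\partial\Omega$. Since $\Omega$ is the interior of $\overline\Omega$, the open set $Z=B_p\setminus\overline\Omega$ is nonempty, and it is controlled by \eqref{eq:balls}. Otherwise $\partial\Omega$ misses $\overline{\On}$, so $\partial\Omega\subset\partial\Ol$, and we take $Z=\partial\Omega$. Here $S(Z)>0$, because the orthogonal projection of $\partial\Omega$ onto a hyperplane contains that of $\Omega$. This proves the claim.

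On $Z$ we have $w=-k$, and hence $k^2\lesssim\int_Zw^2\lesssim Q(u)$. Since $u=w+k$, the lemma follows from this bound, \eqref{eq:start} and Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
By Lemma \ref{lem:coer}, $a$ is an inner product on $V$ and $\varphi\mapsto\int_\Omega f\varphi$ is continuous for it. The space $V$ is complete. Indeed, a Cauchy sequence $(u_n)$ converges in $H$ to some $u$, and a subsequence $(u_{n_j})$ converges almost everywhere in $\RR^N$ and on $\partial\Ol$. Fatou's lemma gives $Q(u_n-u)\le\liminf_jQ(u_n-u_{n_j})$, so $u\in V$ and $u_n\to u$ in $V$.

The Riesz representation theorem now yields a unique $u\in V$ satisfying \eqref{eq:weak}. If $E$ denotes the energy, then $E(u+\varphi)=E(u)+Q(\varphi)$ for $\varphi\in V$, while $E=+\infty$ on $H\setminus V$. Thus $u$ is the only minimizer.

Finally we check that \eqref{eq:weak} is the weak form of the stated systems. Polarize \eqref{eq:Q}, separate the terms containing $\varphi(x)$ from those containing $\varphi(y)$ (see Remark \ref{rem:fubini}), and use that $J$ is even and that $u=\varphi=0$ outside $\Omega$. This gives
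\begin{equation}\label{eq:split}
a(u,\varphi)=\int_{\Ol}\nabla u\cdot\nabla\varphi+\int_\Sigma(\mathcal Cu)\,\varphi\dd\nu+\int_{\On}(\mathcal Nu)\,\varphi\dd x,
\end{equation}
where $\mathcal Cu(y)=\int_{\On}K(x,y)(u(y)-u(x))\dd x$ and $\mathcal Nu$ is the left-hand side of the last equation in \eqref{eq:first} or \eqref{eq:second}. Test functions that vanish outside $\On$ give $\mathcal Nu=f$. Those that vanish outside $\Ol$ give the usual weak form of the local problem, in which $\mathcal Cu$ is a source term if $\Sigma=\Ol$ and a flux term if $\Sigma=\Gamma$.
\end{proof}

\begin{remark}\label{rem:fubini}
For very singular kernels the systems are understood only through \eqref{eq:weak}. The separation in \eqref{eq:split} is justified by Fubini's theorem as soon as $\varphi(x)$ and $\varphi(y)$ are each square integrable against the kernels. This is clear if $J\in L^1(\RR^N)$ and $G$ is bounded. It also holds in the setting of \cite{ABR}, where $V=H$ and $(J2)$ is assumed. On $\On\times\Sigma$, use that $Q(\varphi\chi_{\On})$ and $Q(\varphi\chi_{\Ol})$ are finite. On $\On\times\On$, write $\varphi(x)^2+\varphi(y)^2=(\varphi(x)-\varphi(y))^2+2\varphi(x)\varphi(y)$ and apply $(J2)$ to the last term. For $y\notin\Omega$ we have $\varphi(y)=0$.
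\end{remark}

\section{The vectorial case}\label{sec:vector}

The constants are now replaced by the finite-dimensional space of infinitesimal rigid motions,
\[
RM=\{x\mapsto Mx+b:\ M^T=-M,\ b\in\RR^N\}.
\]
Note that $DR(x,y)=(x-y)\cdot M(x-y)=0$ for $R\in RM$. We use the classical Korn inequality in the bounded connected Lipschitz domain $\Ol$ (see \cite{AD}): for each $U\in H^1(\Ol)^N$ there is $R\in RM$ with
\begin{equation}\label{eq:korn}
\|U-R\|_{H^1(\Ol)}\le C(\Ol)\,\|\LE(U)\|_{L^2(\Ol)}.
\end{equation}
The quadratic part $Q(U)$ of either energy is given by \eqref{eq:Q}, with $2\Xi(U)$ in place of the first term and $|DU(x,y)|^2$ in place of $(u(x)-u(y))^2$. Like the latter, $|DU(x,y)|^2$ is symmetric in $x$ and $y$.

The counterpart of Lemma \ref{lem:step} says that a vector is determined by its components along bonds that do not all lie in one hyperplane.

\begin{lemma}\label{lem:stepV}
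Let $X,Y\subset\RR^N$ be bounded and measurable, and let $\rho$ be a finite measure on $Y$. Suppose that no hyperplane meeting $\overline X$ contains $\rho$-almost all of $Y$. Then, for measurable vector fields $W$,
\[
\int_X|W|^2\dd x\lesssim\int_X\int_Y|DW(x,y)|^2\dd\rho(y)\dd x+\int_Y|W|^2\dd\rho .
\]
\end{lemma}

\begin{proof}
The function $(x,v)\mapsto\int_Y|(x-y)\cdot v|^2\dd\rho(y)$ is continuous. By hypothesis it does not vanish on the compact set $\overline X\times\{|v|=1\}$, so it has a minimum $m>0$ there. Since $(x-y)\cdot W(x)=DW(x,y)+(x-y)\cdot W(y)$, for $x\in X$ we get
\[
m|W(x)|^2\le\int_Y|(x-y)\cdot W(x)|^2\dd\rho(y)\le2\int_Y|DW(x,y)|^2\dd\rho(y)+2d^2\int_Y|W|^2\dd\rho,
\]
where $d$ is the diameter of $X\cup Y$. Integrate over $X$.
\end{proof}

\begin{lemma}\label{lem:coerV}
We have $\|U\|_{H^N}^2\lesssim Q(U)$ for $U\in H^N$.
\end{lemma}

\begin{proof}
Take $R$ from \eqref{eq:korn} and put $W=U-R$ in all of $\RR^N$. Then $DW=DU$. Since $\mu\|\LE(U)\|^2_{L^2(\Ol)}\le Q(U)$, the estimate \eqref{eq:start} holds for $W$ and $Q(U)$. Call $T$ controlled if $\int_T|W|^2\lesssim Q(U)$. We follow the three steps of Lemma \ref{lem:coer}, using that an affine subspace of codimension at least two is null both for Lebesgue measure and for $S$.

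\smallskip
\emph{Step 1.} Take $p_0$ and $Y_0$ as before. Two distinct hyperplanes intersect in a $\nu$-null set and $\nu(Y_0)>0$, so at most one hyperplane contains $\nu$-almost all of $Y_0$. Let $X_0\subset\On\cap B_{p_0}$ be an open ball whose closure misses this hyperplane, if there is one. As $K\ge c_0$ on $X_0\times Y_0$, Lemma \ref{lem:stepV} shows that $X_0$ is controlled.

\smallskip
\emph{Step 2.} In this step $Y$ is always a nonempty open set with Lebesgue measure. No hyperplane contains almost all of it, so Lemma \ref{lem:stepV} applies for every bounded $X$ and can replace Lemma \ref{lem:step}. Hence \eqref{eq:balls} holds and $\Omega$ is controlled.

\smallskip
\emph{Step 3.} The same set $Z$ is controlled, and $W=-R$ on $Z$. Therefore $\|R\|^2_{L^2(Z)}\lesssim Q(U)$. A nonzero skew-symmetric matrix has rank at least two, so the zero set of a nonzero rigid motion is empty or is an affine subspace of codimension at least two. Since $Z$ has positive measure, $\|\cdot\|_{L^2(Z)}$ is a norm on $RM$. All norms on $RM$ are equivalent, and so $\|R\|^2_{H^1(\Omega)}\lesssim Q(U)$. Writing $U=W+R$ completes the proof.
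\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vector}]
With Lemma \ref{lem:coerV} in place of Lemma \ref{lem:coer}, the argument by Fatou's lemma and the Riesz theorem is unchanged. It gives a unique weak solution, which is the only minimizer. The local part of $a(U,\Phi)$ is $\int_{\Ol}\sigma(U):\nabla\Phi$, because $\sigma(U)$ is symmetric. In the nonlocal parts we have
\[
DU(x,y)\,D\Phi(x,y)=\big[(x-y)\otimes(x-y)\big](U(x)-U(y))\cdot(\Phi(x)-\Phi(y)).
\]
Thus \eqref{eq:split} holds with the kernels in \eqref{eq:subst}, and it identifies the systems. Remark \ref{rem:fubini} applies with $(x-y)\cdot\Phi(x)$ and $(x-y)\cdot\Phi(y)$ in place of $\varphi(x)$ and $\varphi(y)$.
\end{proof}

\section{Extensions of the argument}\label{sec:ext}

\subsection{Singular and inhomogeneous kernels}
The kernels enter Lemmas \ref{lem:coer} and \ref{lem:coerV} only through their lower bounds. Our theorems therefore already include $J(z)=|z|^{-N-2s}$ with $0<s<1$, and singular kernels $G$. For the same reason, existence and uniqueness of minimizers persist if $J(x-y)$ is replaced by any nonnegative measurable $J(x,y)$ that is at least $c_0$ for $|x-y|\le2\delta$.

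\subsection{Neumann conditions}
Remove the Dirichlet conditions from the space and the interactions with $\RR^N\setminus\Omega$ from the energy. Steps 1 and 2 remain valid with $(B_p\cap\Omega)\setminus\Ol$ in place of $B_p\setminus\Ol$, and for both couplings they give
\[
\inf_{R\in RM}\Big(\|U-R\|^2_{L^2(\Omega)}+\|\nabla(U-R)\|^2_{L^2(\Ol)}\Big)\lesssim Q(U).
\]
This is the version for elasticity of the scalar Poincar\'e--Wirtinger inequality of \cite{ABR2}.

\end{document}
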